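\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{springer}{Springer's Theorem}
\newtheorem*{relayers}{Theorem \ref{layers}}
\newtheorem*{reconj}{Theorem \ref{conjugacy}}
\newtheorem*{reseq}{Theorem \ref{sequence}}
\newtheorem*{renoether}{Theorem \ref{noether}}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title[Centralisers in finite Coxeter groups]{Centralisers, maximal eigenvalues and conjugacy classes in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

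\begin{abstract}
Springer proved that the centraliser of a regular element of a finite reflection group acts on the regular eigenspace as a complex reflection group. We show that in a finite Coxeter group regularity can be dropped: the centraliser of an arbitrary element acts as a complex reflection group on the eigenspace of any eigenvalue of greatest order. Consequently every centraliser is an iterated extension of complex reflection groups, one for each eigenvalue, and its order is the product of their degrees. The degrees are read from weighted Coxeter diagrams which we attach to the conjugacy classes and which, together with the characteristic polynomial, separate the classes. The proofs use no lists of conjugacy classes and apply equally to twisted classes. As applications we show that the field of invariants of every centraliser is rational, and we give a uniform proof of Carter's theorem that every element is a product of two involutions.
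\end{abstract}

\maketitle

\section*{Introduction}

Centralisers of Weyl group elements occur as the Weyl groups of maximal tori in finite reductive groups, and as the groups which define the sectors of an extended quotient. They are understood uniformly when the element is regular, that is, when it has an eigenvector lying on no reflecting hyperplane. In that case Springer \cite{Sp} proved that the centraliser is a complex reflection group on the eigenspace, found its degrees, and showed that the eigenvalue determines the conjugacy class. Lehrer and Springer \cite{LS} extended this to normalisers of eigenspaces of the largest possible dimension.

Most elements are not regular, and their centralisers have been studied one type or one family at a time. Carter \cite{Ca} computed the orders. Reeder \cite{Re} analysed elliptic centralisers through their action on coinvariants, described those in $E_8$, and drew attention to the lack of a general theory. Serre \cite{Se} treated involutions by running through the irreducible types. Niblo, Plymen and Wright \cite{NPW} worked out all $25$ centralisers in $E_6$ and found that they are products of complex reflection groups, except in type $A_2$, where a reflection group over $\mathbb F_3$ appears. The conjecture on Langlands dual sectors made in that paper has since been disproved \cite{MNPW}. Here we take up the problem with which it begins, and give a structure theory for all centralisers in all finite Coxeter groups.

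\bigskip

Let $\Phi$ be a finite reduced root system, not necessarily crystallographic, spanning a Euclidean space $V$. Let $W$ be its reflection group and $\Aut(\Phi)$ the group of isometries preserving $\Phi$. We allow $w$ to be any element of $\Aut(\Phi)$, so as to include twisted classes. We write $Z_W(w)$ for its centraliser in $W$ and $V(w,\zeta)$ for its $\zeta$-eigenspace in $V_\C=V\otimes\C$.

Call an eigenvalue $\zeta$ of $w$ \emph{maximal} if no eigenvalue of $w$ has multiplicative order a proper multiple of the order of $\zeta$. Any eigenvalue of greatest order is maximal, so every element has a maximal eigenvalue. The regular eigenvalue of a regular element of $W$ is an example.

\begin{theorem}\label{main}
Let $w\in\Aut(\Phi)$ and let $\zeta$ be a maximal eigenvalue of $w$. Then the image of $Z_W(w)$ in $GL(V(w,\zeta))$ is a complex reflection group.
\end{theorem}

\noindent We count the trivial group as a reflection group, and we allow degrees equal to $1$. The theorem fails for general eigenvalues, and it fails if $W$ is only assumed to be a complex reflection group (Remark \ref{sharp}).

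Unlike Springer's action, this one need not be faithful. Its kernel is the centraliser of $w$ in a smaller Coxeter group, to which the theorem applies again.

\def\thmlayers{Let $\zeta_1,\dots,\zeta_s$ be the distinct eigenvalues of $w\in \Aut(\Phi)$, listed so that their orders do not increase, and let $Z_j$ be the subgroup of $Z_W(w)$ acting trivially on the first $j$ eigenspaces. Then
\[
Z_W(w)=Z_0\geq Z_1\geq\dots\geq Z_s=1
\]
is a series of normal subgroups, and $Z_{j-1}/Z_j$ acts faithfully on $V(w,\zeta_j)$ as a complex reflection group. In particular $|Z_W(w)|$ is the product of the degrees of these groups.}

\begin{theorem}\label{layers}\thmlayers\end{theorem}

\noindent We call the groups $Z_{j-1}/Z_j$ the \emph{layers} of the centraliser. For a permutation with $m_d$ cycles of length $d$ the non-trivial layers are the groups $C_d\wr S_{m_d}$. The class $A_2$ in $E_6$ is no longer an exception: its layers are $C_6$ and $S_3\times S_3$.

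\bigskip

To identify the layers we attach to $w$ a $W$-orbit $H(w)$ in $V$, by a short recursion involving sums of positive roots. Labelling each simple root by its inner product with the dominant vector of $H(w)$ gives the \emph{weighted diagram} of $w$. It plays the part of the weighted Dynkin diagram of a nilpotent orbit. For a regular element of a Weyl group it is zero, so the next result extends Springer's conjugacy theorem.

\def\thmconj{Let $w,w'\in\Aut(\Phi)$ lie in the same coset of $W$. Then $w$ and $w'$ are conjugate under $W$ if and only if they have the same characteristic polynomial and the same weighted diagram.}

\begin{theorem}\label{conjugacy}\thmconj\end{theorem}

The construction can be started from any maximal eigenvalue $\zeta$. It produces a vector $h\in V$, and an element $c\in Ww$ which fixes $h$. We write $W_X$ for the pointwise stabiliser in $W$ of a vector or subspace $X$. The precise form of Theorem \ref{main} is as follows.

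\def\thmseq{Let $\zeta$ be a maximal eigenvalue of $w$, of order $d$, and let $E=V(w,\zeta)$. Then $c$ is $\zeta$-regular for the parabolic subgroup $W_h$, its $\zeta$-eigenspace is $E$, and there is an exact sequence
\[
1\to Z_{W_E}(w)\to Z_W(w)\to Z_{W_h}(c)\to 1
\]
compatible with the actions on $E$. If $w\in W$, the degrees of the reflection group induced on $E$ are the degrees of $W_h$ which are divisible by $d$.}

\begin{theorem}\label{sequence}\thmseq\end{theorem}

\noindent Thus every layer is one of Springer's groups, and the degrees of the first layer can be read from the nodes of weight zero in the weighted diagram.

\bigskip

Our main application replaces Chevalley's theorem. The ring of invariants of $Z_W(w)$ on $V$ is rarely a polynomial ring, but Noether's problem for this action always has a positive answer.

\def\thmnoether{Let $K$ be a subfield of $\C$ containing the eigenvalues of $w$, and let $V_K$ be a $K$-form of $V_\C$ stable under $W$ and $w$. Then the field of invariants $K(V_K)^{Z_W(w)}$ is purely transcendental over $K$.}

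\begin{theorem}\label{noether}\thmnoether\end{theorem}

\noindent The method also gives uniform and elementary proofs of three known results: Serre's theorem on centralisers of involutions, Carter's theorem on products of two involutions, and the rationality of the characters of Weyl groups.

\bigskip

The only fact from the classification of Coxeter groups used in the proofs is that an automorphism of a connected Coxeter diagram of finite type has order $1$, $2$ or $3$.

Several ingredients have precedents. Filtering $W$ by pointwise stabilisers of eigenspaces is the method of He and Nie \cite{HN}, and the splitting of the normaliser of a parabolic subgroup is Howlett's \cite{Ho}. For involutions, the idea of passing to the roots orthogonal to a sum of positive roots appears in Vogan's description of real Weyl groups \cite[\S3]{Vo}. A recursion resembling ours was used by Adams, He and Nie \cite{AHN} to compute lifts of elliptic elements. Reeder, Levy, Yu and Gross \cite{RLYG} found, case by case, a similar reduction to Levi subgroups for the little Weyl groups of graded Lie algebras. The new points are Lemma \ref{key}, which makes Vogan's idea work for elements of any order, and Theorem \ref{conjugacy}, which allows a single vector to remember a conjugacy class.

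\medskip
The sections are as follows. Section \ref{sec:eigen} proves the lemma on maximal eigenvalues, Section \ref{sec:conj} constructs the weighted diagrams, and Section \ref{sec:cent} determines the centralisers. Section \ref{sec:ex} contains examples and Section \ref{sec:app} the applications.

\section{Maximal eigenvalues and parabolic subgroups}\label{sec:eigen}

In this section we replace $w$ by an element which has the same $\zeta$-eigenspace and which preserves a positive system among the roots orthogonal to that eigenspace.

We extend the inner product bilinearly to $V_\C$. The following standard facts will be used without comment, see \cite[Chapter 1]{Hu}. The group $W$ acts simply transitively on the positive systems of $\Phi$, and each $W$-orbit in $V$ contains exactly one dominant vector. The sum of the positive roots is strictly dominant. For a subset $X$ of $V$, the group $W_X$ is the reflection group of the system $\Phi_X$ of roots orthogonal to $X$. Taking real and imaginary parts gives the same statement for subsets of $V_\C$.

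Let $G$ be a finite reflection group on $V$ and let $c$ be an isometry of finite order normalising $G$. A vector of $V_\C$ is \emph{regular} for $G$ if it lies on no reflecting hyperplane, or equivalently if its stabiliser in $G$ is trivial. We say that $c$ is \emph{$\zeta$-regular for $G$} if $V(c,\zeta)$ contains a non-zero regular vector. One can choose basic invariants $f_i$ of $G$, homogeneous of degrees $d_i$, such that $f_i\circ c=\varepsilon_if_i$ for roots of unity $\varepsilon_i$. If $c\in G$ then every $\varepsilon_i$ is $1$.

\begin{springer}[{\cite[Theorems 4.2 and 6.4]{Sp}}]
Suppose that $c$ is $\zeta$-regular for $G$.
\begin{enumerate}
\item[(a)] The group $Z_G(c)$ acts faithfully on $V(c,\zeta)$ as a complex reflection group. Its degrees are those $d_i$ for which $\zeta^{d_i}=\varepsilon_i$.
\item[(b)] Every element of $Gc$ which is $\zeta$-regular for $G$ is conjugate to $c$ under $G$.
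\end{enumerate}
\end{springer}

Now let $w\in\Aut(\Phi)$ and let $\zeta$ be an eigenvalue of $w$. We introduce the notation
\[
E=V(w,\zeta),\qquad U=\text{the real span of }\Phi_E.
\]
Then $0\neq E\subseteq (U^\perp)_\C$, so $\dim U<\dim V$. The element $w$ preserves $\Phi_E$, $U$ and $U^\perp$, and
\begin{equation}\label{absent}
\zeta\text{ is not an eigenvalue of }w|_U.
\end{equation}

Choose a positive system $\Phi_E^+$ in $\Phi_E$. Let $N$ be the stabiliser of $\Phi_E$ in $\Aut(\Phi)$ and let $N^+$ be the stabiliser of $\Phi_E^+$. Simple transitivity gives $N=W_E\rtimes N^+$, and we denote the projection homomorphism $N\to N^+$ by $g\mapsto g^+$. Since $W_E$ acts trivially on $U^\perp$, the elements $g$ and $g^+$ agree on $U^\perp$. We set
\[
c=w^+.
\]

The element $c$ acts on $E$ by the scalar $\zeta$. It might also have acquired new $\zeta$-eigenvectors in $U_\C$, and maximality is the condition which prevents this.

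\begin{lemma}\label{key}
If $\zeta$ is a maximal eigenvalue of $w$ then $V(c,\zeta)=E$.
\end{lemma}

\begin{proof}
As $c$ and $w$ agree on $U^\perp$, we must show that $\zeta$ is not an eigenvalue of $c|_U$.

The space $U$ is the direct sum of the spans of the irreducible components of $\Phi_E$. The group $W_E$ preserves each summand, so $c$ and $w$ permute the summands in the same way. Let $U_0$ be a summand, let $k$ be the length of its orbit, and let $U'$ be the sum of that orbit. For $x=c$ and for $x=w$ we have
\begin{equation}\label{cyclic}
\det(t-x|_{U'})=\det(t^k-x^k|_{U_0}).
\end{equation}
The operator $c^k|_{U_0}$ is an automorphism of a connected Coxeter diagram, so its order $m$ is $1$, $2$ or $3$. Suppose that $\zeta$ is an eigenvalue of $c|_{U'}$. Then the order $d$ of $\zeta$ divides $km$.

Modulo the reflection group of the component, $w^k|_{U_0}$ equals $c^k|_{U_0}$ and has order $m$. Hence $m$ divides the order of $w^k|_{U_0}$. Since $m$ is $1$ or a prime, $w^k|_{U_0}$ has an eigenvalue $\eta$ whose order $m'$ is a multiple of $m$. Some $k$th root of $\eta$ has order $km'$, because a surjection of finite cyclic groups is surjective on generators. By \eqref{cyclic} that root is an eigenvalue of $w$. Now $d$ divides $km$, which divides $km'$, so maximality of $\zeta$ forces
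\[
d=km=km'.
\]
Therefore $\zeta^k$ and $\eta$ both have order $m$. As $m\leq 3$, it follows that $\zeta^k$ is $\eta$ or $\bar\eta$, and both of these are eigenvalues of the real operator $w^k|_{U_0}$. By \eqref{cyclic}, $\zeta$ is an eigenvalue of $w|_{U'}$. This contradicts \eqref{absent}.
\end{proof}

\section{Weighted diagrams and conjugacy classes}\label{sec:conj}

In this section we construct a vector $h$, fixed by $c$, which records both the positive system $\Phi_E^+$ and the $W_E$-conjugacy class of $w$.

Among the eigenvalues of $w$ of greatest order, we call the one with least argument in $[0,2\pi)$ the \emph{leading} eigenvalue. It is maximal, and it depends only on the characteristic polynomial.

\begin{definition}\label{def:h}
We define a $W$-orbit $H(w)\subset V$ for each $w\in\Aut(\Phi)$ by induction on $\dim V$. If $V=0$ then $H(w)=\{0\}$. Otherwise let $\zeta$ be an eigenvalue of $w$ and take $E$, $U$ and $\Phi_E^+$ as in Section \ref{sec:eigen}. Since $w|_U\in\Aut(\Phi_E)$, the $W_E$-orbit $H(w|_U)\subset U$ is already defined. Let $h_U$ be its dominant element with respect to $\Phi_E^+$, and put
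\[
\delta=\sum_{\alpha\in\Phi_E^+}\alpha,\qquad h=\delta+h_U.
\]
We call $(c,h)$ a \emph{pair for $(w,\zeta)$}. Another choice of $\Phi_E^+$ replaces the pair by a $W_E$-conjugate. We define $H(w)$ to be the $W$-orbit of $h$ when $\zeta$ is the leading eigenvalue.
\end{definition}

The orbit $H(w)$ involves no choices. Hence, by induction, for any isometry $g$ carrying one root system onto another we have
\begin{equation}\label{natural}
H(gwg^{-1})=gH(w).
\end{equation}

\begin{example}
In type $D_4$, with roots $\pm e_i\pm e_j$, let $w=\mathrm{diag}(1,1,-1,-1)$. The leading eigenvalue is $-1$ and $\Phi_E=\{\pm e_1\pm e_2\}$. As $w|_U$ is the identity we have $h_U=0$, so we may take $h=2e_1$. The weighted diagram has weight $2$ at one end node and $0$ elsewhere. The other two classes of type $A_1^2$ have the same characteristic polynomial, and carry the weight $2$ at the other two end nodes.
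\end{example}

\begin{lemma}\label{pair}
Let $(c,h)$ be a pair for $(w,\zeta)$.
\begin{enumerate}
\item[(a)] If $g\in\Aut(\Phi)$ commutes with $w$ then $g\in N$, and $g^+$ commutes with $c$ and fixes $h$.
\item[(b)] The element $c$ fixes $h$ and is $\zeta$-regular for $W_h$.
\item[(c)] If $\zeta$ is maximal then $E$, $U$, $\Phi_E^+$, the coset $W_Ew$ and the orbit $H(w|_U)$ are determined by $c$, $h$ and $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $g$ preserves $E$, so it lies in $N$. Since the projection to $N^+$ is a homomorphism, $g^+$ commutes with $w^+=c$. By \eqref{natural}, $g$ preserves $H(w|_U)$. So does $W_E$, and hence so does $g^+$. As $g^+$ preserves $\Phi_E^+$, it fixes both $\delta$ and the dominant element $h_U$.

(b) Taking $g=w$ in (a) shows that $c$ fixes $h$, so $c$ normalises $W_h$. The vector $h$ is the sum of a strictly dominant and a dominant vector for $\Phi_E^+$, and therefore
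\begin{equation}\label{positive}
\Phi_E^+=\{\alpha\in\Phi_E:\langle\alpha,h\rangle>0\}.
\end{equation}
In particular no root is orthogonal to both $E$ and $h$. Thus $E$ lies in no reflecting hyperplane of $W_h$, and so it is not contained in their union. Finally $E\subseteq V(c,\zeta)$.

(c) By Lemma \ref{key}, $E=V(c,\zeta)$. This determines $\Phi_E$, $U$ and $W_Ew=W_Ec$. Then \eqref{positive} determines $\Phi_E^+$, hence $\delta$, and $H(w|_U)$ is the $W_E$-orbit of $h-\delta$.
\end{proof}

\begin{reconj}\thmconj\end{reconj}

\begin{proof}
The conditions are necessary by \eqref{natural}. We prove that they are sufficient by induction on $\dim V$, the case $V=0$ being trivial.

The elements $w$ and $w'$ have the same leading eigenvalue $\zeta$. Choose pairs $(c,h)$ and $(c',h')$ for $(w,\zeta)$ and $(w',\zeta)$. We are free to replace $w'$ and its pair by a $W$-conjugate. Since $H(w)=H(w')$ we may therefore assume that $h'=h$. Now $c'c^{-1}$ lies in $W$ and fixes $h$, so $c'\in W_hc$. By Lemma \ref{pair}(b) and part (b) of Springer's Theorem, $c$ and $c'$ are conjugate under $W_h$. Hence we may assume that $c'=c$ as well.

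By Lemma \ref{pair}(c) the two elements now have the same spaces $E$ and $U$, they lie in the same coset $W_Ec$, and $H(w|_U)=H(w'|_U)$. Both agree with $c$ on $U^\perp$, so their restrictions to $U$ have the same characteristic polynomial. By induction there is $u\in W_E$ such that $uw'u^{-1}=w$ on $U$. This equation also holds on $U^\perp$, where $u$ acts trivially.
\end{proof}

The next proposition is the form in which we will apply the theorem.

\begin{proposition}\label{rigid}
Let $\zeta$ be a maximal eigenvalue of $w$ and let $(c,h)$ be a pair for $(w,\zeta)$. If $r\in\Aut(\Phi)$ commutes with $c$ and fixes $h$, then $r\in N^+$ and $rwr^{-1}$ is conjugate to $w$ under $W_E$.
\end{proposition}

\begin{proof}
The element $r$ preserves $V(c,\zeta)$, which is $E$ by Lemma \ref{key}. It therefore preserves $\Phi_E$, and by \eqref{positive} it preserves $\Phi_E^+$. So $r\in N^+$, and $r$ fixes $\delta$ and $h_U=h-\delta$.

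Put $w'=rwr^{-1}$. Then $w'\in W_Ec$, because $r$ normalises $W_E$ and commutes with $c$. The restrictions of $w$ and $w'$ to $U$ are conjugate under $r|_U$, so they have the same characteristic polynomial. By \eqref{natural} the orbit $H(w'|_U)$ contains $rh_U=h_U$, so it equals $H(w|_U)$. Theorem \ref{conjugacy} for $\Phi_E$ gives $u\in W_E$ with $uw'u^{-1}=w$ on $U$. On $U^\perp$ both sides equal $c$.
\end{proof}

\section{The structure of the centralisers}\label{sec:cent}

We can now compare the centraliser of $w$ with that of the regular element $c$. In the following statement $(c,h)$ is any pair for $(w,\zeta)$.

\begin{reseq}\thmseq\end{reseq}

\begin{proof}
The assertions about $c$ are Lemma \ref{pair}(b) and Lemma \ref{key}.

By Lemma \ref{pair}(a), the map $z\mapsto z^+$ is a homomorphism from $Z_W(w)$ to $Z_{W_h}(c)$. Its kernel is $Z_W(w)\cap W_E=Z_{W_E}(w)$. The elements $z$ and $z^+$ agree on $U^\perp$, and hence on $E$.

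It remains to prove surjectivity. Let $r\in Z_{W_h}(c)$. By Proposition \ref{rigid}, $r\in N^+$ and there is $u\in W_E$ with $urwr^{-1}u^{-1}=w$. Then $ur\in Z_W(w)$ and $(ur)^+=r$.

By part (a) of Springer's Theorem, $Z_{W_h}(c)$ acts faithfully on $E$ as a complex reflection group, whose degrees are the degrees $d_i$ of $W_h$ with $\zeta^{d_i}=\varepsilon_i$. If $w\in W$ then $c\in W_h$, so each $\varepsilon_i$ is $1$ and the condition says that $d$ divides $d_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sequence} the image of $Z_W(w)$ in $GL(E)$ is that of $Z_{W_h}(c)$, which we have just seen to be a complex reflection group.
\end{proof}

\begin{relayers}\thmlayers\end{relayers}

\begin{proof}
Write $E_j=V(w,\zeta_j)$. Each $Z_j$ is the kernel of a representation of $Z_W(w)$, so it is normal, and $Z_{j-1}/Z_j$ acts faithfully on $E_j$ by definition.

Fix $j$, let $X=E_1\oplus\dots\oplus E_{j-1}$, and let $Y$ be the real span of $\Phi_X$. Then $Z_{j-1}=Z_{W_X}(w)$. This group acts trivially on $Y^\perp$, and restriction to $Y$ identifies it with the centraliser in $W_X$ of the element $w|_Y\in\Aut(\Phi_X)$. We have
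\[
E_j=(E_j\cap Y_\C)\oplus(E_j\cap (Y^\perp)_\C).
\]
If the first summand is zero then $Z_{j-1}$ acts trivially on $E_j$. Otherwise $\zeta_j$ is an eigenvalue of $w|_Y$. None of $\zeta_1,\dots,\zeta_{j-1}$ is an eigenvalue of $w|_Y$, since $X\subseteq (Y^\perp)_\C$, so $\zeta_j$ is maximal for $w|_Y$. By Theorem \ref{main} the group $Z_{j-1}$ acts on the first summand as a reflection group. It acts trivially on the second, so it acts on $E_j$ as a reflection group.

The last assertion holds because the order of a complex reflection group is the product of its degrees.
\end{proof}

\begin{remark}
The proof of Theorem \ref{sequence} also determines the extension. The map $z\mapsto(z^+,z|_U)$ identifies $Z_W(w)$ with the fibre product
\[
\{(r,y)\in Z_{W_h}(c)\times Z_{\Aut(\Phi_E)}(w|_U): y\in W_E\cdot r|_U\}.
\]
In particular, if $Z_{W_h}(c)$ acts trivially on the Coxeter diagram of $\Phi_E$ then
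\[
Z_W(w)=Z_{W_h}(c)\times Z_{W_E}(w).
\]
\end{remark}

\begin{remark}
Maximality of $\zeta$ was used only through the equality $V(c,\zeta)=E$. This equality is automatic when $E$ has the largest dimension among the $\zeta$-eigenspaces of elements of $Ww$. So Theorems \ref{main} and \ref{sequence} also hold in the situation of \cite{LS}, where they show that the centraliser of $w$, as well as the normaliser of $E$, acts on $E$ as a reflection group.
\end{remark}

\begin{remark}\label{sharp}
There are three limits to these results.

First, some condition on $\zeta$ is needed. A Coxeter element $w$ of $D_4$ generates its own centraliser and has eigenvalues $e^{\pm\pi i/3},-1,-1$. The centraliser acts on the plane $V(w,-1)$ as $\{\pm I\}$, which is not a reflection group. The element $-w$ shows that the action on the fixed space need not be a reflection group either.

Secondly, $W$ must be real. In the complex reflection group $G(6,3,3)$ let $w$ be $\zeta=e^{\pi i/3}$ times the transposition of the first two coordinates. Its eigenvalues are $\zeta,\zeta,-\zeta$, so $\zeta$ is maximal. The centraliser acts on the $\zeta$-eigenspace by the twelve matrices $\mathrm{diag}(y,\pm y)$ with $y^6=1$, and the reflections among these generate a subgroup of order $4$.

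Thirdly, the extensions need not split. The centraliser of the class $D_5[a_1]$ in $E_6$ is cyclic of order $12$, with layers $C_6$ and $C_2$.
\end{remark}

\section{Examples: the symmetric groups, $E_6$ and $E_8$}\label{sec:ex}

In this section we show how the degrees are computed in practice. Nothing here is used in the proofs. All roots have squared length $2$, and classes are named as in \cite{Ca}.

\subsection{The symmetric groups}

Suppose that the longest cycles of $w\in S_n$ have length $d\geq2$, and that there are $m$ of them. Then $E$ has one basis vector supported on each of these cycles, and $\Phi_E$ is the root system on the other $n-md$ letters. The vector $h$ vanishes on the $md$ letters of the long cycles and takes distinct values on the others. Hence $W_h$ is $S_{md}$ or $S_{md+1}$. In either case its degrees divisible by $d$ are $d,2d,\dots,md$, which are the degrees of $C_d\wr S_m$. Theorem \ref{layers} becomes the formula $|Z_W(w)|=\prod_d d^{m_d}m_d!$.

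\subsection{Type $E_6$}

Let $w$ have type $A_2$. Then $d=3$ and $\Phi_E$ has type $A_2^2$. Denote the highest roots of its two components by $\theta_1,\theta_2$. As $w|_U$ is trivial, $h=2\theta_1+2\theta_2$, and the roots orthogonal to this vector form a system of type $D_4$. Of the degrees $2,4,4,6$ only the last is divisible by $3$, and we obtain
\[
1\to S_3\times S_3\to Z_W(w)\to C_6\to1.
\]

Now multiply $w$ by a reflection in the first component of $\Phi_E$, giving type $A_2\times A_1$. The space $E$ is unchanged, but now $h_U=2\theta_2$ and $h=2\theta_1+4\theta_2$. A root orthogonal to $h$ is orthogonal to both $\theta_1$ and $\theta_2$, so $W_h$ has type $A_3$ and the first layer drops to $C_3$. The term $h_U$ has detected that the centraliser can no longer exchange the two components.

The eight regular classes, including the identity, have $h=0$. Table \ref{E6} lists the other seventeen. Each bracket contains the degrees of one layer, with degrees equal to $1$ omitted. The orders agree with those in \cite{Ca,NPW}.

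\begin{table}[ht]
\caption{The layers of the non-regular centralisers in $E_6$}\label{E6}
\begin{center}
\begin{tabular}{|l|ccc|l|r|}
\hline
Class & $d$ & $\Phi_E$ & $W_h$ & Degrees of the layers & Order\\
\hline
$A_1$ & 2 & $A_5$ & $A_1$ & $(2)\,(2,3,4,5,6)$ & 1440\\
$A_1^2$ & 2 & $A_3$ & $A_3$ & $(2,4)\,(2,3,4)$ & 192\\
$A_1^3$ & 2 & $A_1$ & $A_5$ & $(2,4,6)\,(2)$ & 96\\
$A_2$ & 3 & $A_2^2$ & $D_4$ & $(6)\,(2,2,3,3)$ & 216\\
$A_2\times A_1$ & 3 & $A_2^2$ & $A_3$ & $(3)\,(2)\,(2,3)$ & 36\\
$A_2\times A_1^2$ & 3 & $A_2^2$ & $D_4$ & $(6)\,(2,2)$ & 24\\
$A_2^2$ & 3 & $A_2$ & $A_5$ & $(3,6)\,(2,3)$ & 108\\
$A_2^2\times A_1$ & 3 & $A_2$ & $A_5$ & $(3,6)\,(2)$ & 36\\
$A_3$ & 4 & $A_3$ & $A_3$ & $(4)\,(2)\,(2,2)$ & 32\\
$A_3\times A_1$ & 4 & $A_3$ & $A_3$ & $(4)\,(2)\,(2)$ & 16\\
$A_3\times A_1^2$ & 4 & $A_3$ & $A_3$ & $(4)\,(2,3,4)$ & 96\\
$A_4$ & 5 & $A_1$ & $A_5$ & $(5)\,(2)$ & 10\\
$A_4\times A_1$ & 5 & $A_1$ & $A_5$ & $(5)\,(2)$ & 10\\
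$D_4$ & 6 & $A_2^2$ & $D_4$ & $(6)\,(2,3)$ & 36\\
$D_5[a_1]$ & 6 & $A_2^2$ & $D_4$ & $(6)\,(2)$ & 12\\
$A_5$ & 6 & $A_2$ & $A_5$ & $(6)\,(2)$ & 12\\
$A_5\times A_1$ & 6 & $A_2$ & $A_5$ & $(6)\,(2,3)$ & 36\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Type $E_8$}

The computations are no longer in higher rank.

\begin{itemize}
\item Case $A_2^2$: Here $d=3$, the system $\Phi_E$ has type $A_2^2$, and $h=2\theta_1+2\theta_2$. The group $W_h$ has type $D_7$, whose degrees divisible by $3$ are $6$ and $12$. The layers have degrees $(6,12)\,(2,2,3,3)$ and the centraliser has order $2592$.

\item Case $A_2^2\times A_1$: Now $h=2\theta_1+4\theta_2$ and $W_h$ has type $D_6$. The layers have degrees $(6,6)\,(2)\,(2,3)$ and the order is $432$.

\item Case $E_7[a_4]\times A_1$: This elliptic class consists of the negatives of the elements of type $A_2^3$. Here $d=6$, the system $\Phi_E$ has type $A_2$, and $w|_U=-I$. So $h$ is twice a root and $W_h$ has type $E_7$. The layers have degrees $(6,12,18)\,(2,3)$ and the order is $7776$. The first layer is the Shephard--Todd group $G_{26}$.
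\end{itemize}

\section{Applications}\label{sec:app}

\subsection{Fields of invariants}

Chevalley's theorem can be applied to one layer at a time.

\begin{renoether}\thmnoether\end{renoether}

\begin{proof}
Write $Z=Z_W(w)$ and use the notation of Theorem \ref{layers}, taking the eigenspaces $E_j$ in $V_K$. Let $L_j$ be the field of rational functions on $E_1\oplus\dots\oplus E_j$, with $L_0=K$. It suffices to show that each $L_j^Z$ is purely transcendental over $L_{j-1}^Z$.

By Theorem \ref{layers} and the Chevalley--Shephard--Todd theorem, $A=K[E_j]^{Z_{j-1}}$ is a graded polynomial ring. The group $Z$ acts on $A$, because $Z_{j-1}$ is normal. Let $A_+$ be the ideal of elements without constant term and choose a graded $Z$-stable complement to $A_+^2$ in $A_+$. A basis $f_1,\dots,f_m$ of this complement generates $A$ freely. Since $Z_{j-1}$ acts trivially on $L_{j-1}$,
\[
L_j^{Z_{j-1}}=L_{j-1}(f_1,\dots,f_m).
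\]
The group $Z/Z_{j-1}$ acts faithfully on $L_{j-1}$ and semilinearly on $\bigoplus_i L_{j-1}f_i$. By Galois descent this vector space has a basis $y_1,\dots,y_m$ of invariant elements. Hence $L_j^Z=L_{j-1}^Z(y_1,\dots,y_m)$, and the $y_i$ are algebraically independent over $L_{j-1}$.
\end{proof}

For an element of order $n$ in a Weyl group we may take $K=\Q(e^{2\pi i/n})$. We cannot always take $K=\Q$. The class $D_5$ in $E_6$ has centraliser $C_8$, and the invariants of a faithful representation of $C_8$ over $\Q$ are not even stably rational \cite{Le}.

\subsection{Maximal tori and extended quotients}

Let $G$ be a connected reductive group with Frobenius map $F$ and let $T$ be an $F$-stable maximal torus. The group $N_G(T)^F/T^F$ is a twisted centraliser in the Weyl group \cite[Proposition 3.3.6]{Ca2}. Theorem \ref{layers} therefore describes it for every $T$.

Now let $\cT=\mathfrak t/\Gamma$ be a maximal torus of a compact simply connected Lie group. The extended quotient of $\cT$ is the quotient by $W$ of the space of pairs $(w,t)$ with $wt=t$. The stabiliser $W_t$ of a point of $\cT$ is a reflection group \cite{St}, so Theorem \ref{layers} applies to every isotropy group $Z_{W_t}(w)$ of that space. For elliptic $w$ the map $I-w$ identifies $\cT^w$ with $\Gamma/(I-w)\Gamma$, and these isotropy groups are the point stabilisers in Reeder's coinvariant representation \cite{Re}.

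\subsection{Involutions and rationality}

The results recovered in this subsection are known. What the method adds is a uniform proof.

Let $w\in W$ be an involution. Theorem \ref{main}, applied to $w$ and to $-w$, shows that $Z_W(w)$ acts as a reflection group on each eigenspace. For $\zeta=-1$ we have $w|_U=I$ and $c=w$, so Theorem \ref{sequence} gives
\[
Z_W(w)=W_E\rtimes Z_{W_h}(w),
\]
a form of Vogan's decomposition \cite{Vo}. The element $-w$ fixes a real vector which is regular for $W_h$, so it permutes a set of simple roots of $W_h$, with orbits of size at most $2$. Its centraliser in $W_h$ is generated by the longest elements of the parabolic subgroups attached to these orbits \cite[\S1]{St}. Hence $Z_W(w)$ is generated by reflections and products of two commuting reflections, which is Serre's theorem \cite{Se}.

Carter \cite{Ca} deduced from his classification that every element of a Weyl group is a product of two involutions, where the identity is allowed as a factor. The rationality of the characters of Weyl groups was also first obtained by cases, and later by Springer \cite{Sp2} from the geometry of flag varieties. Both statements follow on taking $\sigma=\tau=I$ in the next proposition.

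\begin{proposition}
Let $\sigma,\tau\in\Aut(\Phi)$ preserve a positive system $\Phi^+$, and suppose that $\tau$ fixes every vector fixed by $\sigma$. Suppose that $\tau\sigma\tau^{-1}=\sigma^k$, where either $k=-1$, or $\Phi$ is crystallographic and $k$ is prime to the order of $\langle W,\sigma\rangle$. Then for every $w\in W\sigma$ there is $g\in W\tau$ such that $gwg^{-1}=w^k$. If $k=-1$ and $\tau^2=I$ then $g$ can be chosen with $g^2=I$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Let $\zeta$ be a maximal eigenvalue of $w$ and let $(c,h)$ be a pair for $(w,\zeta)$. Let $G$ be the pointwise stabiliser in $W$ of the fixed space $V^c$. Since $h\in V^c$ we have $G\leq W_h$, so $c$ is $\zeta$-regular for $G$.

Choose $\rho\in V^c$ with $W_\rho=G$. Replacing $w$ by a $W$-conjugate, we may assume that $\rho$ is dominant for $\Phi^+$. As $\sigma\in Wc$, the dominant vector $\sigma\rho$ lies in $W\rho$, and so $\sigma\rho=\rho$. Thus $\sigma\in Gc$. It follows that $\sigma$, and hence $\tau$, fixes $V^c$ pointwise and normalises $G$.

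We claim that there is $t\in G\tau$ with $tct^{-1}=c^k$. The space $E'=V(c^k,\zeta)$ is the complex conjugate of $V(c,\zeta)=E$ if $k=-1$. In the crystallographic case it is a Galois conjugate of $E$ with respect to the rational span of $\Phi$. In both cases $\Phi_{E'}=\Phi_E$, so $c^k$ is $\zeta$-regular for $G$. The same is true of $\tau c\tau^{-1}$, and both elements lie in $G\sigma^k$. The claim now follows from part (b) of Springer's Theorem.

Suppose that $k=-1$ and $\tau^2=I$. We show that $t$ can be chosen with $t^2=I$. Choose real basic invariants of $G$ whose span is stable under $\sigma$ and $\tau$. They define a surjection $\pi$ from $V_\C$ to a graded vector space $Y$, whose fibres are the $G$-orbits. This map commutes with $\sigma$, with $\tau$ and with complex conjugation. It also commutes with scalars, if we let a scalar $a$ act in degree $i$ by $a^i$. The linear subspace
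\[
Y_\zeta=\{y\in Y:\sigma y=\zeta\cdot y\}
\]
contains $\pi(E)$, and is preserved by the antilinear involution $y\mapsto\tau\bar y$. The fixed points of this involution are Zariski dense in $Y_\zeta$, while the images of regular vectors form a non-empty Zariski open subset of $Y_\zeta$. So there is a vector $v$, regular for $G$, whose image is such a fixed point. We may take $v\neq0$. It is a $\zeta$-eigenvector of some element of $G\sigma$, so by Springer's Theorem we may replace it by a $G$-conjugate lying in $E$. Since $\pi(\tau v)=\pi(\bar v)$, there is $t\in G\tau$ with $tv=\bar v$. The elements $t^2$ and $tct^{-1}c$ lie in $G$ and fix $v$, so both are trivial, as required.

In all cases $tE=E'$, so $t$ preserves $\Phi_E$. It also fixes $V^c$ pointwise. In particular it fixes $h$, and so preserves $\Phi_E^+$ by \eqref{positive}. The restrictions of $c$ and $t$ to $U$ therefore satisfy the hypotheses imposed on $\sigma$ and $\tau$. By induction there is $g\in W_Et$ such that $gwg^{-1}=w^k$ on $U$, with $g^2=I$ on $U$ in the involution case. On $U^\perp$ we have $g=t$ and $w=c$, so the same equations hold there.
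\end{proof}

\begin{thebibliography}{99}

\bibitem{AHN} J. Adams, X. He and S. Nie, \emph{From conjugacy classes in the Weyl group to semisimple conjugacy classes}, Pure Appl. Math. Q. \textbf{17} (2021), 1159--1189.

\bibitem{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{Ca2} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. \textbf{161} (2012), 2945--2967.

\bibitem{Ho} R. B. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) \textbf{21} (1980), 62--80.

\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{LS} G. I. Lehrer and T. A. Springer, \emph{Reflection subquotients of unitary reflection groups}, Canad. J. Math. \textbf{51} (1999), 1175--1193.

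\bibitem{Le} H. W. Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

\bibitem{MNPW} D. Majda, G. A. Niblo, R. Plymen and N. Wright, \emph{Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group}, arXiv:2607.07525.

\bibitem{NPW} G. A. Niblo, R. Plymen and N. Wright, \emph{Centralisers, complex reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230.

\bibitem{Re} M. Reeder, \emph{Elliptic centralizers in Weyl groups and their coinvariant representations}, Represent. Theory \textbf{15} (2011), 63--111.

\bibitem{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. H. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups \textbf{17} (2012), 1123--1190.

\bibitem{Se} J.-P. Serre, \emph{Groupes de Coxeter finis: centralisateurs d'involutions}, Innov. Incidence Geom. \textbf{20} (2023), 543--570.

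\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{Sp2} T. A. Springer, \emph{A construction of representations of Weyl groups}, Invent. Math. \textbf{44} (1978), 279--293.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Vo} D. A. Vogan, Jr., \emph{Irreducible characters of semisimple Lie groups IV. Character-multiplicity duality}, Duke Math. J. \textbf{49} (1982), 943--1073.

\end{thebibliography}

\end{document}
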